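# Large deviations of the ground-state of a spherical spin-glass beyond the wall

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lacroix-A-Chez-Toine, Fyodorov and Le Doussal computed with replicas the speed-$N$ large deviation function (LDF) of the ground-state energy of a spherical spin-glass in a random field. Their formula stops at a finite energy $e_c$, the "wall", and they left open the LDF for $e>e_c$. We determine it rigorously for every mixture containing a two-spin term, at any level of replica-symmetry breaking (RSB). The speed is $N^2$, and the rate $\Psi(e)$ does not depend on the external field, random or deterministic. It is the minimum of the Coulomb-gas energy of the two-spin spectrum under an explicit Parisi-type constraint. We show that $\Psi(e_c+\delta)/\delta^2$ always converges as $\delta\to0$, and give the limit in closed form in the 1RSB phase. In the full RSB phase the limit is zero. There, if $r$ is the lowest degree above two in the mixture, $\Psi(e_c+\delta)$ is of order $\delta^{6(r-2)/(2r-3)}$ for $r\ge4$, and is equivalent to an explicit multiple of $\delta^2/\ln(1/\delta)$ for $r=3$.

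## I. Introduction

### A. Model

Let $H$ be the centred Gaussian field on the sphere $\{x\in\mathbb R^N:|x|^2=N\}$ with covariance
$$\mathbb E\,H(x)H(x')=Nf\Big(\frac{x\cdot x'}N\Big),\qquad f(q)=\Gamma q+g(q),\qquad g(q)=\sum_{p\ge2}g_pq^p .$$
The coefficients are non-negative and the series has radius of convergence larger than one. We study $e_{\min}=N^{-1}\min H$.

We assume $g_2>0$ and choose the unit of energy so that $g_2=1/2$. Put $\xi(q)=g(q)-q^2/2$. Except in Section II A we assume $\xi\not\equiv0$, and $r\ge3$ denotes its lowest degree. The Hamiltonian can be realised as
$$-H(x)=h\cdot x+\tfrac12\,x\cdot Ax+V(x),\qquad V(x)=J\cdot\Phi(x),\qquad \Phi(x)=\bigoplus_{p\ge3}\frac{\sqrt{g_p}\;x^{\otimes p}}{N^{(p-1)/2}} .\tag{1}$$
Here $A$ is a GOE matrix with off-diagonal variance $1/N$, $J$ has independent standard Gaussian entries, and $h,A,J$ are independent.

The covariance above corresponds to a Gaussian field $h$ of variance $\Gamma$. We only need $\mathbb P(|h|^2\le CN)\ge1/2$ for some constant $C$, so fixed fields are covered too. Throughout, $c$ and $C$ are positive constants independent of $N$.

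### B. Average ground-state energy

The limit of $e_{\min}$ is given by the zero-temperature Crisanti–Sommers formula [2], proved in [3,4]. We write $e_c$ for its value at $h=0$. Two cases will be useful.

If $g''^{-1/2}$ is concave on $[0,1]$, that is, if the Schwarzian derivative of $g'$ is non-negative, the solution has full RSB (FRSB) and $e_c=-\int_0^1\sqrt{g''}\,dq$.

If the solution is 1RSB, then in the parametrisation of [1], with $\rho\in(0,1)$,
$$-e_c=\sqrt{\rho g'(1)}+\frac{(1-\rho)g(1)}{\sqrt{\rho g'(1)}},\qquad \frac{g(1)}{g'(1)}=\rho\,\frac{\rho-1-\ln\rho}{(1-\rho)^2}.\tag{2}$$

### C. Large deviations of the ground-state energy and aim of the paper

Deviations at speed $N$ for the two-spin model in a field were studied by Fyodorov and Le Doussal [5] and, rigorously, by Dembo and Zeitouni [6]. Lacroix-A-Chez-Toine, Fyodorov and Le Doussal [1] treated general mixtures with replicas. They found an LDF ${\cal L}(e)$ which is finite for $e<e_c$ and infinite for $e>e_c$, whatever the value of $\Gamma$. They asked for the LDF of higher speed that should describe $e>e_c$.

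Huang and Sellke [7] confirmed the speed-$N$ formula for 1RSB models without field. They also proved, for general mixtures, that deviations beyond the wall have probability at most $e^{-cN^2}$, without identifying a rate. For Ising spins, Chen, Guionnet, Ko, Lacroix-A-Chez-Toine and Mourrat [8] obtained the speed-$N$ rate for atypically deep ground states.

To our knowledge, the only spherical model whose speed-$N^2$ rate is available in the literature is the pure two-spin model [9,10]. Parisi and Rizzo [11] studied this regime by a loop expansion with order $N$ replicas. They predicted that the rate vanishes with exponent $12/5$ in the Sherrington–Kirkpatrick model and related FRSB models.

Our aim is to obtain the rate on the whole half-line $e>e_c$ for mixed models, where $e_{\min}$ is no longer a function of a spectrum. The higher-order couplings have at least $N^3$ degrees of freedom, and could a priori adapt to $A$ at a cost of order $N^2$. The main step is to show that they cannot move the ground state at that cost.

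Section II states the results and Section III derives the LDF. Section IV lists open questions. The two estimates at fixed $A$ are proved in Appendices A and B, and the asymptotics of the LDF in Appendix C. Replicas are not used.

## II. Main results

### A. Spherical two-spin model

We first recall the case $\xi\equiv0$, $h=0$. For a probability measure $\mu$ on $\mathbb R$ let
$$\Sigma(\mu)=\frac14\int y^2\mu(dy)-\frac12\iint\ln|y-y'|\,\mu(dy)\mu(dy')-\frac38 .\tag{3}$$
The empirical spectral measure of $A$ satisfies a large deviation principle in the weak topology, with speed $N^2$ and rate $\Sigma$. This functional is convex, has compact level sets, and vanishes only at the semicircle law $\omega$ on $[-2,2]$ [12].

Write $\operatorname{top}\mu=\sup\operatorname{supp}\mu$. Since $e_{\min}=-\lambda_{\max}(A)/2$, the rate of $\{e_{\min}\ge e\}$ is the minimum of $\Sigma$ under the constraint $\frac12\operatorname{top}\mu\le-e$. It vanishes cubically at $e_c=-1$ and grows as $e^2+\frac12\ln e+O(1)$ [9,10].

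### B. Large deviations beyond the wall for a generic mixture

Let ${\cal K}$ be the convex set of functions
$$\lambda(q)=\lambda(0)+\int_0^qz(t)\,\xi''(t)\,dt,\qquad q\in[0,1),$$
where $z$ is non-negative and non-decreasing. For a non-zero measure $\mu$ of mass at most one, put $G_\mu(\lambda)=\int\mu(dy)/(\lambda-y)$ if $\lambda\ge\operatorname{top}\mu$, and $G_\mu(\lambda)=+\infty$ otherwise. Define
$${\cal P}(\lambda,\mu)=\frac12\int_0^1\Big[\lambda(q)+\xi''(q)\,G_\mu(\lambda(q))\Big]dq,\qquad {\cal E}(\mu)=\inf_{\lambda\in{\cal K}}{\cal P}(\lambda,\mu).\tag{4}$$
The functional ${\cal E}$ replaces $\frac12\operatorname{top}\mu$. For $\mu=\delta_0$ it is the usual zero-temperature Parisi formula of the mixture $\xi$ [13].

**Theorem 1.** *For every $e\in\mathbb R$,*
$$\lim_{N\to\infty}\frac1{N^2}\ln\mathbb P(e_{\min}\ge e)=-\Psi(e),\qquad \Psi(e)=\min\{\Sigma(\mu):\ {\cal E}(\mu)\le-e\},\tag{5}$$
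*where the minimum is over probability measures. Moreover:*

1. *$e_c=-{\cal E}(\omega)$. The function $\Psi$ is finite and convex, vanishes for $e\le e_c$, and is strictly increasing for $e\ge e_c$.*
2. *The minimiser $\mu_e$ is unique. Conditionally on $e_{\min}\ge e$, the empirical spectral measure of $A$ converges to $\mu_e$ in probability.*

For fixed $\lambda$ the constraint is linear in $\mu$. The eigenvalues are confined below $\lambda(0)$, as in the two-spin model. In addition they feel a potential proportional to $\int\xi''(q)\,dq/(\lambda(q)-y)$, generated by the Parisi function $z$.

#### 1. Behaviour near the wall

Let $\lambda_*$ minimise ${\cal P}(\cdot,\omega)$. Put $\zeta(q)=G_\omega(\lambda_*(q))\in(0,1]$, so that $\lambda_*=\zeta+1/\zeta$. We will see that $\zeta(q)<1$ for $q>0$. Define
$$\pi(dq)=\frac{\xi''(q)\,\zeta(q)^2}{1-\zeta(q)^2}\,dq,\qquad \sigma^2=\frac12\iint\frac{\pi(dq)\,\pi(dq')}{\big(1-\zeta(q)\zeta(q')\big)^2}\in(0,\infty].\tag{6}$$

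**Theorem 2.** *For every mixture,*
$$\lim_{\delta\downarrow0}\frac{\Psi(e_c+\delta)}{\delta^2}=\frac1{2\sigma^2}.$$
*The limit is positive if and only if $\lambda_*(0)>2$.*

#### 2. Fully broken replica-symmetry regime

**Theorem 3.** *Suppose that $g''^{-1/2}$ is concave on $[0,1]$, and let $\delta\downarrow0$. If $r\ge4$, then*
$$c\,\delta^{2\eta}\le\Psi(e_c+\delta)\le C\,\delta^{2\eta},\qquad \eta=\frac{3(r-2)}{2r-3}.\tag{7}$$
*If $r=3$, then*
$$\Psi(e_c+\delta)=(1+o(1))\,\frac{27\,g_3^2\,\delta^2}{\ln(1/\delta)}.\tag{8}$$

For $r=4$ the exponent is $12/5$, the value predicted in [11] for the Sherrington–Kirkpatrick model. As $r\to\infty$ it tends to the two-spin value $3$.

#### 3. One-step replica-symmetry breaking regime

**Corollary 4.** *Suppose that $e_c$ is given by (2) and that $\rho g'(1)>1$. Then $\Psi(e_c+\delta)\sim\delta^2/(2\sigma^2)$ with*
$$\sigma^2=\frac{\rho g'(1)}{2(1-\rho)^2}\,\ln\frac{\rho\,(g'(1)-1)^2}{(\rho g'(1)-1)(g'(1)-\rho)} .\tag{9}$$

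#### 4. Behaviour far from the wall

Let $e_\xi=-{\cal E}(\delta_0)$ be the ground-state energy of the mixture $\xi$ alone.

**Theorem 5.** *As $e\to+\infty$, $\ \Psi(e)=(e-e_\xi)^2+\frac14\ln e+O(1)$.*

Any higher-order interaction, however weak, therefore halves the coefficient of the logarithm.

#### 5. Matching to typical fluctuations

This paragraph is heuristic. At $\Gamma=0$, Ref. [1] finds ${\cal L}(e_c-\delta)\propto\delta^\eta$, with $\eta$ as in (7) for FRSB and $\eta=1$ for 1RSB. It conjectures typical fluctuations of order $N^{-1/\eta}$.

Our results test this from the other side of the wall. The condition $N^2\Psi(e_c+\delta)\approx1$ gives the same scale $N^{-1/\eta}$ for 1RSB, and for FRSB with $r\ge4$. For FRSB with $r=3$ it gives $\sqrt{\ln N}/N$, which suggests a logarithmic correction.

## III. Derivation of the large deviation function

### A. Estimates at fixed two-spin couplings

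**Lemma 6.** *The functional ${\cal E}$ is lower semicontinuous under weak convergence of non-zero measures of mass at most one. The infimum in (4) is attained when it is finite. It is unchanged if one requires $z$ to be bounded and $\lambda(0)>\operatorname{top}\mu$.*

A *block matrix with profile* $\nu=\sum_{i=1}^kw_i\delta_{a_i}$ is a sequence of operators $B$ on subspaces $U=U_1\oplus\dots\oplus U_k\subset\mathbb R^N$. The $U_i$ are orthogonal, $B=a_i$ on $U_i$, and $\dim U_i/N\to w_i>0$. We allow $\sum w_i<1$. Set
$$M_B=\max_{x\in U,\ |x|^2=N}\Big[\tfrac12x\cdot Bx+V(x)\Big].$$
By isotropy of $V$, the law of $M_B$ depends on the $U_i$ only through their dimensions.

**Proposition 7.** *$M_B/N\to{\cal E}(\nu)$ in mean and in probability.*

**Proposition 8.** *For each $\varepsilon>0$ there is $c>0$ such that, for large $N$,*
$$\mathbb P\big(M_B\le\mathbb EM_B-\varepsilon N\big)\le e^{-cN^{5/2}} .$$

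We also use the bound
$$\mathbb E\Lambda\le\sum_{p\ge3}p^2\sqrt{g_p}<\infty,\qquad \Lambda=N^{-1/2}\sup_{|x|^2\le N}|\nabla V(x)| .\tag{10}$$
It holds because, by the Sudakov–Fernique inequality, a standard Gaussian $p$-tensor has expected operator norm at most $p\sqrt N$.

### B. The variational problem

Translating $\mu$ by $a$ adds $a/2$ to ${\cal E}(\mu)$, so $\Psi$ is finite. The minimum in (5) is attained, by Lemma 6 and compactness of the level sets of $\Sigma$. Hence $\Psi(e)=0$ exactly when $e\le-{\cal E}(\omega)$.

Write $\mu$ as the image of $\omega$ under a non-decreasing map $T$. Then $\Sigma$ is strictly convex in $T$, and ${\cal P}$ is jointly convex in $(\lambda,T)$. It follows that $\mu_e$ is unique and that $\Psi$ is convex. In particular $\Psi$ is continuous, and strictly increasing where it is positive.

From now on we condition on $h$ and rotate it onto the first axis. Let $A'$ be the minor of $A$ acting on $\{x_1=0\}$. It has size $n=N-1$, eigenvalues $y_1\le\dots\le y_n$ and spectral measure $\mu_{A'}$. This measure obeys the same large deviation principle as that of $A$.

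### C. Upper bound on the probability

Let $\mu$ satisfy ${\cal E}(\mu)>-e$, and let $Y$ be its left-continuous quantile function. Put
$$a_i=Y(i/L)-1/L,\qquad \nu_L=\frac1L\sum_{i=1}^{L-1}\delta_{a_i}.$$
Since $\nu_L\to\mu$ weakly, Lemma 6 gives an $L$ with ${\cal E}(\nu_L)>-e$. The set
$$O_\mu=\{\mu':\ \mu'((-\infty,a_i])<i/L\ \text{ for }1\le i<L\}$$
is an open neighbourhood of $\mu$.

Suppose $\mu_{A'}\in O_\mu$. Then $y_j>a_i$ whenever $j>in/L$. Let $U_i$ be spanned by the eigenvectors of $A'$ with $in/L<j\le(i+1)n/L$. On the sum of these spaces the field term vanishes and $A'\ge B$, where $B$ has profile $\nu_L$. Thus $-Ne_{\min}\ge M_B$. Since $V$ is independent of $(A,h)$, Propositions 7 and 8 give
$$\mathbb P(e_{\min}\ge e,\ \mu_{A'}\in O_\mu)\le e^{-cN^{5/2}}.\tag{11}$$

Now let ${\cal C}$ be a closed set of probability measures, and let
$$m<\inf\{\Sigma(\mu):\mu\in{\cal C},\ {\cal E}(\mu)\le-e\}.$$
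The compact set ${\cal C}\cap\{\Sigma\le m\}$ is covered by finitely many sets $O_\mu$ for which (11) holds. The rest of ${\cal C}$ is closed, and $\Sigma>m$ on it. Therefore
$$\limsup_{N\to\infty}N^{-2}\ln\mathbb P(e_{\min}\ge e,\ \mu_{A'}\in{\cal C})\le-\inf\{\Sigma(\mu):\mu\in{\cal C},\ {\cal E}(\mu)\le-e\}.\tag{12}$$
Taking for ${\cal C}$ the whole space gives the upper bound in (5).

### D. Lower bound on the probability

Let $\Sigma(\mu)<\infty$ and ${\cal E}(\mu)<-e$. Choose $\lambda\in{\cal K}$ with $\lambda(0)>\operatorname{top}\mu$ and ${\cal P}(\lambda,\mu)<-e$.

We may assume that $\mu$ has a bounded density and is supported in a compact interval $I\subset(-\infty,\lambda(0))$. To arrange this, condition $\mu$ on $[-R,\infty)$ and then convolve with the uniform law on $[-\theta,0]$. For large $R$ and small $\theta$, the strict inequality for ${\cal P}$ persists. The increase of $\Sigma$ is arbitrarily small, by monotone convergence in the first step and convexity in the second.

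Put $a_i=Y(\min\{1,(i+1)/L\})$ and $\nu_L=L^{-1}\sum_{i=1}^L\delta_{a_i}$. For large $L$ and some $\varepsilon>0$,
$${\cal E}(\nu_L)\le{\cal P}(\lambda,\nu_L)<-e-2\varepsilon .$$

**The spectrum.** Let ${\cal S}$ be the event that all $y_j$ lie in $I$ and that $y_j\le a_i$ for $j\le in/L$. For $n$ independent samples from $\mu$, this event has probability tending to one.

The eigenvalue density is $Z^{-1}\prod_{j<k}|y_j-y_k|\,e^{-N\sum y_j^2/4}$, with $N^{-2}\ln Z\to-3/8$. Bound Lebesgue measure below by $e^{-CN}\mu^{\otimes n}$, and apply Jensen's inequality to $\mu^{\otimes n}$ conditioned on ${\cal S}$. Since $\ln|y-y'|$ is bounded above on $I^2$, this gives
$$\mathbb P({\cal S})\ge e^{-N^2\Sigma(\mu)-o(N^2)}.$$

**The higher-order couplings.** On ${\cal S}$ we have $A'\le B$, with $B$ of profile $\nu_L$. By Proposition 7 and (10), the following holds with conditional probability at least $1/2$:
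$$\Lambda\le C,\qquad -H\le-(e+\varepsilon)N\ \text{ on }\{x_1=0\}.$$

**The field.** The first row of $A$ is independent of $(A',V)$. For fixed $K>0$ and large $N$, with probability at least $e^{-K^2N}$ we have $A_{11}\le-K$ and $\sum_{j>1}A_{1j}^2\le4$. Assume also that $|h|^2\le CN$.

For $x$ on the sphere, let $\tilde x$ be a nearest point of the equator $\{x_1=0\}$, so that $|x-\tilde x|\le\sqrt2\,|x_1|$. On the events above,
$$-H(x)\le-H(\tilde x)+C'\sqrt N\,|x_1|-\frac K2x_1^2\le-(e+\varepsilon)N+\frac{C'^2}{2K}N ,$$
where $C'$ does not depend on $K$. For large $K$ we obtain $e_{\min}\ge e$. Hence
$$\liminf N^{-2}\ln\mathbb P(e_{\min}\ge e)\ge-\Sigma(\mu).$$
Take $\mu=\mu_{e'}$ and let $e'\downarrow e$. By continuity of $\Psi$, this proves (5).

To prove the convergence in part 2, apply (12) to the complement of an open neighbourhood of $\mu_e$. The infimum there exceeds $\Psi(e)$, by uniqueness and compactness. Interlacing transfers the conclusion from $A'$ to $A$.

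Finally take $h=0$. For $e>-{\cal E}(\omega)$, (5) gives $\mathbb P(e_{\min}\ge e)\to0$. For $e<-{\cal E}(\omega)$, use that the spectral measure of $A$ tends to $\omega$ and its top eigenvalue to $2$. With high probability $A$ is then dominated by a block matrix with ${\cal E}(\nu)<-e$, so $\mathbb P(e_{\min}\ge e)\to1$. Thus $e_c=-{\cal E}(\omega)$, and Theorem 1 is proved. $\square$

## IV. Discussion and conclusion

Theorem 1 supplies the part of the LDF left open in [1], for all mixtures with $g_2>0$. The proof also explains the change of speed. The field can be neutralised at cost $O(N)$, the two-spin spectrum is deformed at cost of order $N^2$, and the higher-order couplings cannot raise the ground state at that cost.

Several questions are not settled here. If $g_2=0$, Proposition 8 with $B=0$ shows that the speed exceeds $N^2$, but it does not give the rate. We have not determined the prefactor in (7), nor the crossover between the speeds $N$ and $N^2$ in a shrinking window around $e_c$. The speed-$N$ formula of [1] is neither used nor proved.

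## Appendix A: Ground-state energy at fixed spectrum

### 1. Proof of Lemma 6

The set ${\cal K}$ consists of the functions $k\circ\xi'$, with $k$ convex and non-decreasing on $[0,\xi'(1))$.

Let $\mu_j\to\mu$, with ${\cal P}(\lambda_j,\mu_j)$ bounded above. Then $\liminf\lambda_j(0)\ge\operatorname{top}\mu$, and $\int\lambda_j$ is bounded above. The monotone functions $\lambda_j$ are thus locally bounded on $[0,1)$, and a subsequence converges pointwise to some $\lambda\in{\cal K}$. Truncating the kernel $1/(\lambda-y)$ shows that $G_\mu(\lambda(q))\le\liminf G_{\mu_j}(\lambda_j(q))$. Fatou's lemma gives ${\cal P}(\lambda,\mu)\le\liminf{\cal P}(\lambda_j,\mu_j)$ along the subsequence. This proves the first two claims.

For the last claim, replace $\lambda$ by $\lambda+\theta$, which costs at most $\theta/2$. Then replace $z$ by $\min(z,R)$ and let $R\to\infty$, using $G_\mu\le1/\theta$. $\square$

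### 2. Proof of Proposition 7

Gaussian concentration reduces the claim to convergence of the mean.

Consider a sphere or a product of spheres in $U$, of total radius $\sqrt N$. Let $M$ be the maximum of $\frac12x\cdot Bx+V$ on it, and let $F=\beta^{-1}\ln\int e^{\beta(x\cdot Bx/2+V)}$, with the uniform probability measure. A ball of radius $\theta\sqrt N$ about the maximiser has measure at least $(\theta/3)^N$. So, for $0<\theta<1$,
$$0\le M-F\le N\big[(C+\Lambda)\theta+\beta^{-1}\ln(3/\theta)\big].\tag{A1}$$

**Reduction to polynomials.** Truncate $\xi$ at degree $P$. By (10) applied to the remainder, the change in $\mathbb EM_B/N$ tends to zero as $P\to\infty$, uniformly in $N$. On the other side,
$$2{\cal P}=\int_0^1k(\xi'(q))\,dq+\int_0^{\xi'(1)}G_\nu(k(t))\,dt .$$
For large $P$ we have $\xi_P'\le\xi'\le(1+\theta)\xi_P'$ on $[0,1]$. Restricting $k$ in one direction, and using $k(\cdot/(1+\theta))$ in the other, gives
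$${\cal E}_P\le{\cal E}\le{\cal E}_P+\theta\big({\cal E}_P-\tfrac12\operatorname{top}\nu\big).$$

**Reduction to mass one.** Let $w=\sum w_i$. After rescaling the sphere of $U$ to radius $\sqrt{\dim U}$, the model has asymptotically the mixture $\xi/w$, levels $a_i/w$ and weights $w_i/w$. The substitution $\lambda\to\lambda/w$ shows that $w$ times its functional equals ${\cal E}(\nu)$. So we may take $U=\mathbb R^N$.

**Fixed radii.** Fix $c_i>0$ with $\sum w_ic_i=1$, and require the component of $x$ in $U_i$ to have squared norm $c_iw_iN$. The quadratic term is then $\frac N2\sum w_ic_ia_i$. The field $V$ becomes a multi-species spherical model with covariance $N\xi(\sum w_ic_iR_i)$, where $R_i$ is the normalised overlap in $U_i$. This function is convex on $[0,1]^k$.

The Parisi formula of Bates and Sohn [14, Theorem 1.3] therefore applies, after an $o(1)$ change of radii which is immaterial by the gradient bound. For our covariance, their functional depends on the order parameter only through the distribution function $\chi$ of $\sum w_ic_iR_i$, and every distribution on $[0,1]$ is allowed. It reads
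$$\lim_N\frac1N\mathbb E\ln\!\int e^{\beta V}=\inf\Big\{\sum_i\frac{w_i}2\Big[b_i-1-\ln b_i+\int_0^1\frac{\beta^2c_i\,\xi''\,dq}{b_i-c_id(q)}\Big]-\frac{\beta^2}2\int_0^1q\,\chi\,\xi''\,dq\Big\},$$
where $d(q)=\beta^2\int_q^1\chi\,\xi''$ and the infimum is over $\chi$ and $b_i>c_id(0)$.

Put $z=\beta\chi$, $D(q)=\int_q^1z\,\xi''$ and $b_i=\beta c_il_i$, so that $l_i>D(0)$. Since $\int qz\xi''=\int D$, the expression in braces divided by $\beta$ equals
$${\cal Q}_c-\frac1{2\beta}\sum_iw_i\big[1+\ln(\beta c_il_i)\big],\qquad {\cal Q}_c=\frac12\sum_iw_i\int_0^1\Big[c_i(l_i-D)+\frac{\xi''}{l_i-D}\Big]dq\ge0 .$$
For fixed $l$ and bounded $z$, the second term vanishes as $\beta\to\infty$. Conversely, Jensen's inequality and $D\le\beta\xi'(1)$ give
$$\sum_iw_i\ln(\beta c_il_i)\le\ln\big(2\beta{\cal Q}_c+\beta^2\xi'(1)\big)\le\ln(\beta^2\xi'(1))+\frac{2{\cal Q}_c}{\beta\xi'(1)} .$$
By (A1), the mean maximum per spin at fixed radii therefore tends to $\inf_{l,z}{\cal Q}_c+\frac12\sum w_ic_ia_i$, the infimum being over bounded $z$.

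**Optimising the radii.** A finite net, (10) and Gaussian concentration show that $\lim\mathbb EM_B/N$ is the supremum of this expression over $c$. The expression is concave in $c$, so we may close the simplex.

The functional is affine in $c$ and convex in $(l,z)$. By the minimax theorem [15] we may take the supremum over $c$ first, and
$$\sup_c\sum_iw_ic_i(l_i+a_i)=\max_i(l_i+a_i)=:b .$$
At fixed $b$ it is best to raise each $l_i$ to $b-a_i$. With $\lambda=b-D$, what remains is ${\cal P}(\lambda,\nu)$, for bounded $z$ and $\lambda(0)>\operatorname{top}\nu$. Lemma 6 concludes the proof. $\square$

## Appendix B: Rigidity with respect to the higher-order couplings

We prove Proposition 8, with $3\varepsilon$ in place of $\varepsilon$. The smoothing and Hermite expansion are standard tools of superconcentration [16]. The last step follows the principle of Paouris and Valettas [17] that the lower tail of a convex function of Gaussians is governed by its typical fluctuations rather than its Lipschitz constant.

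All constants below are uniform over polynomial truncations of $\xi$. We may therefore take $J$ finite-dimensional and remove the truncation at fixed $N$.

**Smoothing.** Regard $M_B$ and the free energy $F\le M_B$ on the sphere of $U$ as convex functions of $J$. By (A1), fix $\beta\ge1$ with $\mathbb EF\ge\mathbb EM_B-\varepsilon N$. For $0<a<1$ and an independent copy $J'$, let
$$F_a(J)=\mathbb E_{J'}F\big(aJ+\sqrt{1-a^2}\,J'\big).$$
This function is convex and has mean $\mathbb EF$. It satisfies
$$F_a(J)\le aM_B(J)+(1-a)M_B(0)+C\sqrt{1-a^2}\,N .$$
For a fixed $a$ close enough to one, it follows that
$$M_B\le\mathbb EM_B-3\varepsilon N\quad\Longrightarrow\quad F_a\le\mathbb EF_a-\varepsilon N.\tag{B1}$$

**The smoothed gradient is small.** The Hermite expansion gives
$$\mathbb E|\nabla F_a|^2=\sum_{k\ge1}\frac{a^{2k}}{(k-1)!}\,\big|\mathbb E\nabla^kF\big|^2 ,\tag{B2}$$
with Hilbert–Schmidt norms. The tensor $\nabla^kF$ is $\beta^{k-1}$ times the $k$-th Gibbs cumulant of $\Phi(x)$. This cumulant is a linear combination of Gibbs averages
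$$\langle\Phi(x^{i_1})\otimes\dots\otimes\Phi(x^{i_k})\rangle ,$$
where $x^1,x^2,\dots$ are independent Gibbs samples. The absolute values of the coefficients sum to at most $k^k$.

We have $\Phi(x)\cdot\Phi(x')=N\xi(R)$ with $R=x\cdot x'/N$, and $|\xi(R)|\le\xi(1)|R|^3$. Hölder's inequality thus gives
$$\big|\mathbb E\langle\Phi(x^{i_1})\otimes\dots\otimes\Phi(x^{i_k})\rangle\big|^2\le(N\xi(1))^k\,\mathbb E|R|^{3k},$$
where $x$ and $x'$ are now Gibbs samples for *independent* copies of $J$.

The law of $x'$ is invariant under rotations of each $U_i$. Condition on $x$ and on the norms of the components $x'_i\in U_i$. These components are then independent and uniform on spheres. So $R$ is sub-Gaussian, with variance parameter
$$\sum_i\frac{|x_i|^2|x_i'|^2}{N^2\dim U_i}\le\frac CN .$$
Hence $\mathbb E|R|^{3k}\le(Ck/N)^{3k/2}$, and
$$|\mathbb E\nabla^kF|^2\le\big(Ck^{7/2}N^{-1/2}\big)^k .$$

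Let $k_0=\lceil\ln N/\ln(1/a)\rceil$. The terms $k\le k_0$ in (B2) sum to $O(N^{-1/2})$. The other terms sum to at most $a^{2k_0}\mathbb E|\nabla F|^2\le\xi(1)/N$. Therefore
$$\mathbb E|\nabla F_a|^2\le CN^{-1/2}.\tag{B3}$$

**Lower tail.** By (B3) and the Poincaré inequality, the set
$${\cal G}=\{J:\ F_a(J)\ge\mathbb EF_a-1,\ |\nabla F_a(J)|\le C'N^{-1/4}\}$$
has probability at least $1/2$ for a suitable $C'$. If $J_0\in{\cal G}$, convexity gives
$$F_a(J)\ge\mathbb EF_a-1-C'N^{-1/4}|J-J_0| .$$
Every $J$ satisfying the right side of (B1) is thus at distance at least $cN^{5/4}$ from ${\cal G}$. Gaussian isoperimetry bounds the probability of this event by $e^{-c^2N^{5/2}/2}$. $\square$

## Appendix C: Analysis of the different phases

### 1. Displacement variables

We describe a spectrum by the displacement of its eigenvalues, as in the transport approach to log-gases [18]. Integrals without an indicated measure are against $\omega$ or $\omega\otimes\omega$. Put
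$$\Delta u=\frac{u(y)-u(y')}{y-y'},\qquad j(p)=p-\ln(1+p),$$
$$S(u)=\frac14\int u^2+\frac12\iint j(\Delta u),\qquad Q(u,v)=\frac12\int uv+\frac12\iint\Delta u\,\Delta v .$$

Let $\Sigma(\mu)<\infty$, and write $\mu$ as the image of $\omega$ under the non-decreasing map $y+u(y)$. Then $\Delta u\ge-1$. The identity $\mathrm{p.v.}\!\int\omega(dy')/(y-y')=y/2$ gives $\iint\Delta u=\int yu$. To justify this, restrict to $|y-y'|>\theta$ and let $\theta\to0$; the truncated Hilbert transforms of a Hölder density are uniformly bounded. In particular $\Delta u$ is integrable. Expanding (3) about $\omega$, we get
$$\Sigma(\mu)=S(u).\tag{C1}$$

For $0<\zeta<1$ and $\lambda=\zeta+1/\zeta$, let $w_\zeta(y)=1/(1-\zeta y+\zeta^2)$. Then
$$\frac1{\lambda-y}=\zeta w_\zeta,\qquad \Delta w_\zeta=\zeta\,w_\zeta(y)w_\zeta(y'),\qquad \int w_\zeta=1,\qquad\int w_\zeta w_{\zeta'}=\frac1{1-\zeta\zeta'} .$$
It follows that $\mathrm{p.v.}\!\int w_\zeta(y')\,\omega(dy')/(y-y')=(y/2-\zeta)w_\zeta(y)$. The same truncation then yields
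$$Q(u,w_\zeta)=\frac{1-\zeta^2}{2\zeta^2}\int\frac{u}{(\lambda-y)^2},\qquad Q(w_\zeta,w_{\zeta'})=\frac1{2(1-\zeta\zeta')^2}.\tag{C2}$$

We have $\lambda_*(q)>2$ for $q>0$. Otherwise $\lambda_*=2$ on an interval, and adding a small constant $\theta$ would change ${\cal P}$ by at most $\theta/2-c\sqrt\theta<0$. Define
$$W_\varepsilon=\int_{q>\varepsilon}w_{\zeta(q)}\,\pi(dq),\qquad W=W_0,\qquad \sigma_\varepsilon^2=Q(W_\varepsilon,W_\varepsilon).$$
Both $W_\varepsilon$ and $\Delta W_\varepsilon$ are non-negative, and $\sigma_\varepsilon\uparrow\sigma$ as $\varepsilon\downarrow0$ by (C2).

**Upper bound on $\Psi$.** Take $u=-tW_\varepsilon$ with $t,\varepsilon>0$, and keep $\lambda=\lambda_*$. Suppose that, for some $\kappa<1$,
$$t\,\Delta W_\varepsilon\le\kappa,\qquad tW_\varepsilon(y)\le\kappa\,(\lambda_*(q)-y)\quad\text{for all }q>\varepsilon .\tag{C3}$$
Since $j(-p)\le p^2/(2(1-p))$ for $0\le p<1$, we have $S(u)\le t^2\sigma_\varepsilon^2/(2(1-\kappa))$.

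The displacement lowers $1/(\lambda_*(q)-y)$ for every $q$. For $q>\varepsilon$ it lowers it by at least $tW_\varepsilon/((1+\kappa)(\lambda_*-y)^2)$. By (C2),
$$\Psi\Big(e_c+\frac{t\sigma_\varepsilon^2}{1+\kappa}\Big)\le\frac{t^2\sigma_\varepsilon^2}{2(1-\kappa)}.\tag{C4}$$

**Lower bound on $\Psi$.** Assume that $\lambda_*(0)>2$, or that $\pi(dq)=dq$. Let $\lambda\in{\cal K}$ be bounded, with $\lambda(0)>\operatorname{top}\mu$. Convexity gives
$$\frac1{\lambda-y-u}\ge\frac1{\lambda_*-y}-\frac{\lambda-\lambda_*-u}{(\lambda_*-y)^2}.$$
Integrating and using (C2),
$${\cal P}(\lambda,\mu)\ge-e_c+\frac12\int_0^1(\lambda-\lambda_*)\,\big(dq-\pi(dq)\big)+Q(u,W).$$
Fubini's theorem applies because $\pi$ is finite, $u$ is bounded near $y=2$, and $\Delta u\ge-1$.

The middle term vanishes if $\pi(dq)=dq$. If $\lambda_*(0)>2$, it is the derivative of ${\cal P}(\cdot,\omega)$ at its minimiser in an admissible direction, so it is non-negative. In both cases,
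$${\cal E}(\mu)\le-e_c-\delta\quad\Longrightarrow\quad \delta\le-Q(u,W).\tag{C5}$$

For $p\ge0$ and $p'>-1$ one has $-pp'\le j(p)+j(p')$, as is seen by maximising over $p'$. Thus $-tQ(u,W)\le S(u)+S(tW)$, and
$$\Psi(e_c+\delta)\ge t\delta-S(tW)\qquad\text{for all }t>0.\tag{C6}$$

### 2. Proof of Theorem 2

For fixed $\varepsilon$ and $\kappa$, condition (C3) holds for small $t$. Letting $t\to0$, then $\kappa\to0$, then $\varepsilon\to0$ in (C4) gives $\limsup\Psi(e_c+\delta)/\delta^2\le1/(2\sigma^2)$.

If $\lambda_*(0)>2$, then $\zeta$ stays away from one and $\sigma<\infty$. Since $j(p)\le p^2/2$ for $p\ge0$, we have $S(tW)\le t^2\sigma^2/2$. Then (C6) gives $\Psi(e_c+\delta)\ge\delta^2/(2\sigma^2)$.

If $\lambda_*(0)=2$, then $\zeta(0)=1$. Differentiating $\zeta=G_\omega(\lambda_*)$ gives $-d\zeta=z\,d\pi$, so $d\pi\ge-d\zeta/z(1/2)$ on $(0,1/2)$. The integral $\iint d\zeta\,d\zeta'/(1-\zeta\zeta')^2$ diverges at $(1,1)$. Hence $\sigma=\infty$, and the upper bound suffices. $\square$

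### 3. Full replica-symmetry broken phase: proof of Theorem 3

For $\mu=\omega$ the integrand in (4) is $g''\zeta+1/\zeta$, which is minimal at $\zeta=g''^{-1/2}$. The corresponding $\lambda_*$ satisfies $\lambda_*'=-\zeta'\xi''$, so it lies in ${\cal K}$ when $\zeta$ is concave. It is therefore the minimiser, and (6) gives $\pi(dq)=dq$.

Put $\alpha=1/(2(r-2))$, $s=2-y$ and $s'=2-y'$. Up to constant factors, $\xi''$ is $q^{r-2}$ and $\lambda_*-2=(1-\zeta)^2/\zeta$ is $q^{1/\alpha}$. Hence
$$\Delta W\le C\int_0^1\frac{dq}{(q^{1/\alpha}+s)(q^{1/\alpha}+s')}\le C\,\frac{s^{\alpha-1}}{s'}\quad(s\le s'),\qquad \omega(dy)\le\sqrt s\,ds .\tag{C7}$$

**Case $r\ge4$, lower bound.** Here $W\notin L^2(\omega)$, so we modify (C6). Since $\int W=1$,
$$Q(u,W)=\frac12\int u+\frac12\iint\Delta u\,\Delta W\Big(1+\frac{(y-y')^2}2\Big).$$
The last factor is at most $9$. The argument leading to (C6) now gives
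$$\Psi(e_c+\delta)\ge t\delta-\frac{t^2}4-\frac12\iint j(9t\,\Delta W).$$
Use (C7), substitute $s=bs'$ and rescale $s'$. The double integral is at most
$$C\,t^{3/(2-\alpha)}\int_0^1b^{\frac12-\frac{3(1-\alpha)}{2-\alpha}}\,db\int_0^\infty X^2\,j(X^{\alpha-2})\,dX .$$
Both integrals converge for $0<\alpha<1/2$, because $j(p)\le\min(p,p^2/2)$.

Since $3/(2-\alpha)<2$, we obtain $\Psi(e_c+\delta)\ge t\delta-Ct^{3/(2-\alpha)}$ for $t\le1$. Optimising over $t$ gives $\Psi(e_c+\delta)\ge c\,\delta^{3/(1+\alpha)}$, and $3/(1+\alpha)=2\eta$.

**Case $r\ge4$, upper bound.** Compress a layer of small width $\ell$ at the edge by taking $u=-(\ell-s)_+/2$. Then $\Delta u$ vanishes unless one of the two points lies in the layer, and $|\Delta u|\le\min(1/2,\ell/|s-s'|)$. Thus
$$S(u)\le C\ell^{3/2}\Big(\ell^{3/2}+\ell^2\int_{2\ell}^4s^{-3/2}ds\Big)\le C\ell^3 .$$
Keep $\lambda=\lambda_*$. The integrand of ${\cal P}$ increases nowhere. For $\ell^\alpha/2\le q\le\ell^\alpha$ and $s\le\ell/2$, we have $\xi''\ge c\ell^{1/2}$, and $1/(\lambda_*-y)$ drops by at least $c/\ell$. This region has measure at least $c\,\ell^\alpha\ell^{3/2}$. So ${\cal P}$ drops by at least $c\,\ell^{1+\alpha}$, and $\Psi(e_c+c\,\ell^{1+\alpha})\le C\ell^3$. This proves (7).

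**Case $r=3$, upper bound.** Now $\alpha=1/2$ and $1-\zeta(q)\sim3g_3q$ as $q\to0$. Therefore
$$\sigma_\varepsilon^2=\frac12\int_\varepsilon^1\!\!\int_\varepsilon^1\frac{dq\,dq'}{(1-\zeta(q)\zeta(q'))^2}\sim\frac{\ln(1/\varepsilon)}{18g_3^2}.$$
We have $W_\varepsilon\le C/\varepsilon$, $\Delta W_\varepsilon\le C/\varepsilon^3$, and $\lambda_*(q)-y\ge c\varepsilon^2$ for $q>\varepsilon$. With $\varepsilon=Kt^{1/3}$, condition (C3) holds with $\kappa=C/K^3$, and $\sigma_\varepsilon^2\sim\ln(1/t)/(54g_3^2)$.

In (C4) the deviation $\delta$ depends continuously on $t$, and $\ln\delta\sim\ln t$. Letting $t\to0$ and then $K\to\infty$ gives the upper bound in (8).

**Case $r=3$, lower bound.** We use (C6) with $\varepsilon=t^{1/3}$. Since $W\le Cs^{-1/2}$, the integral $\int W^2$ is finite. For $0<\theta<1$, convexity of $j$ gives
$$j(t\Delta W)\le\frac{t^2(\Delta W_\varepsilon)^2}{2(1-\theta)}+\theta\,j\big(t\,\Delta(W-W_\varepsilon)/\theta\big).$$
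Put $s=\varepsilon^2X$ and $s'=\varepsilon^2X'$, with $X\le X'$. Restricting the integral in (C7) to $q<\varepsilon$ gives
$$t\,\Delta(W-W_\varepsilon)\le C\min(X^{-1},X^{-1/2})/X'.$$
The measure $\omega\otimes\omega$ is at most $t^2\sqrt{XX'}\,dX\,dX'$. Use $j(p)\le p$ for $X'\le1$ and $j(p)\le p^2/2$ for $X'>1$. The last term then integrates to at most $C_\theta t^2$. Since $\theta$ is arbitrary,
$$S(tW)\le(1+o(1))\,\frac{t^2\ln(1/t)}{108\,g_3^2}.$$
Choosing $t=54g_3^2\,\delta/\ln(1/\delta)$ in (C6) completes the proof of (8). $\square$

### 4. One-step replica-symmetry broken phase: proof of Corollary 4

Put $\zeta_0=(\rho g'(1))^{-1/2}<1$, $\zeta_1=\rho\zeta_0$ and $m=\zeta_0-\zeta_1$. Consider
$$\lambda(q)=\zeta_0+1/\zeta_0+m\,\xi'(q).$$
Since $\zeta_0\zeta_1=1/g'(1)$, we have $\lambda(1)=\zeta_1+1/\zeta_1$. Changing variables from $q$ to $\zeta$ gives
$$2{\cal P}(\lambda,\omega)=\frac1{\zeta_0}+m\,g(1)+\frac1m\ln\frac1\rho .$$
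The second equation in (2) says that $m^{-1}\ln(1/\rho)=1/\zeta_0+mg(1)$. The first says that this quantity equals $-e_c$. So $\lambda$ is a minimiser.

The image of $\pi$ under $\zeta$ is $d\zeta/m$ on $[\zeta_1,\zeta_0]$. By (6),
$$\sigma^2=\frac1{2m^2}\ln\frac{(1-\zeta_0\zeta_1)^2}{(1-\zeta_0^2)(1-\zeta_1^2)},$$
which is (9). $\square$

### 5. Far tail: proof of Theorem 5

For a centred probability measure $\nu\ne\delta_0$ and $\lambda\ge\operatorname{top}\nu$,
$$G_\nu(\lambda)=\frac1\lambda+\int\frac{y^2\,\nu(dy)}{\lambda^2(\lambda-y)}.\tag{C8}$$
Hence $d(\nu):={\cal E}(\nu)-{\cal E}(\delta_0)\ge0$. Translating $\nu$ by $a$ adds $a^2/4$ to $\Sigma$ and $a/2$ to ${\cal E}$. For $X=e-e_\xi>0$ we therefore have
$$\Psi(e)-X^2=\min_{\nu\text{ centred}}\big[2Xd(\nu)+d(\nu)^2+\Sigma(\nu)\big].$$

For the upper bound, take the semicircle law of variance $1/X$, for which $\Sigma=\frac14\ln X+O(1)$. The minimiser for $\delta_0$ has $\lambda(0)>0$, since otherwise $\int_0^1\xi''/\lambda\,dq=\infty$. Inserting it in (C8) gives $d(\nu)\le C/X$.

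For the lower bound we may assume $d(\nu)\le1$. The minimiser for $\nu$ then satisfies $0<\lambda\le C$ on $[0,1/2]$. By (C8),
$$d(\nu)\ge c\tau,\qquad \tau=\int\frac{y^2}{1+|y|}\,\nu(dy).$$
In particular $\tau$ is bounded. Jensen's inequality gives first $\int|y|\,\nu(dy)\le C\sqrt\tau$, and then $\Sigma(\nu)\ge-\frac14\ln\tau-C$. Finally,
$$2cX\tau-\tfrac14\ln\tau\ge\tfrac14\ln X-C .\qquad\square$$
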